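# Self-bound crystals of impurity bubbles in a Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $N$ strongly repelling impurity fields in a Bose–Einstein condensate crystallize in two and three dimensions, without a trap or container. When an impurity is much larger than the healing length it forms a round bubble, and two bubbles adhere with an energy that we compute exactly to leading order. Ground states maximize the number of contacts. Uniformly in large $N$, almost every impurity lies in a triangular crystal in two dimensions and in a close-packed crystal in three. The three-dimensional crystal keeps a positive superfluid stiffness, while that of the two-dimensional crystal tends to zero.

*Introduction.—* A supersolid must select its own lattice and still carry a superflow. Roberts and Rica [1,2] proposed that distinguishable impurity fields in a condensate do both. Their evidence for the crystal consists of two-dimensional simulations and a perturbative pair potential. Later variational work treated impurity bubbles [3] and multipolarons [4]. We know of no proof that this model has a crystalline ground state.

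Planar crystallization is proved for certain point particles [5,6]. Eigenvalue partitions lead to circle packings [7] or honeycombs [8], but there a container sets the lattice constant. Closest to our argument is Del Nin's theorem that a fixed number of weakly adhering planar soap bubbles behave as sticky discs [9]. We borrow from it the idea that weak adhesion selects among degenerate round packings. Here we treat the full field energy, in two and three dimensions and for all $N$. The contacts turn out to obey the adhesion law of Johnson, Kendall and Roberts [10].

*The model.—* Let $D\in\{2,3\}$. With the chemical potential chosen so that the bulk density is 1, the energy of [1] on $\mathbb R^D$ is
$$F=\int\Big[\tfrac12|\nabla\psi|^2+\tfrac12(|\psi|^2-1)^2+\sum_k\Big(\frac{|\nabla\chi_k|^2}{2m}+\lambda|\psi\chi_k|^2+\frac{\gamma_0}2|\chi_k|^4\Big)+\gamma\sum_{j<k}|\chi_j\chi_k|^2\Big],$$
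with $\int|\chi_k|^2=n$.

Let $B$ be the unit ball, $\omega$ its volume and $\kappa^2$ its lowest Dirichlet eigenvalue. Let $U$ be the radial $C^1$ function that is the corresponding eigenfunction in $B$, has $U'(1)=-1$, and is harmonic outside $B$. Then $-\Delta U=\kappa^2U_+$, and Rellich's identity gives $M:=\int U_+^2=D\omega/2\kappa^2$.

Put $\varepsilon=(mM/n)^{1/(D+2)}$, measure lengths in units of $1/\varepsilon$, and set $u_k=\varepsilon\chi_k/\sqrt m$. Then $\int|u_k|^2=M$, and $\mathcal E=2\varepsilon^DF$ is
$$\mathcal E=\int\Big[\mathcal W(\psi)+\sum_k\big(|\nabla u_k|^2+\Lambda|\psi u_k|^2+\Gamma_0|u_k|^4\big)+\Gamma\sum_{j<k}|u_ju_k|^2\Big],\tag{1}$$
where $\mathcal W(\psi)=\varepsilon^2|\nabla\psi|^2+(1-|\psi|^2)^2$. We assume
$$\Lambda=\frac{2\lambda m}{\varepsilon^2}\ge\varepsilon^{-10},\qquad \Gamma=\frac{2\gamma m^2}{\varepsilon^4}\ge\varepsilon^{-10},\qquad 0\le\Gamma_0=\frac{\gamma_0m^2}{\varepsilon^4}\le\varepsilon^2.\tag{2}$$

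Fields are taken locally Lipschitz, and $E_N=\inf\mathcal E$. By a *ground state* we mean any state with $\mathcal E\le E_N+\varepsilon^2N$. This includes all exact minimizers, which are smooth. Define
$$a=\varepsilon^{1/3},\quad\sigma=\tfrac43,\quad e_0=\kappa^2M+\omega,\quad e_1=e_0+\sigma\varepsilon D\omega,$$
$$b_2=2\Big(\frac{32}{3\pi}\Big)^{1/3},\qquad b_3=\frac{4\pi}5\Big(\frac{3\pi}2\Big)^{2/3}.$$
Let $\mathcal C(N)$ be the largest number of contacts in a packing of $N$ unit balls. A *close packing* is the triangular packing if $D=2$, and any close-packed stacking of triangular layers if $D=3$. The *void* of a packing is the complement of its balls.

**Theorem 1.** Assume (2).

(i) As $\varepsilon\to0$, uniformly in $N$ and the couplings,
$$E_N=Ne_1-2b_D\,\varepsilon^{(D+2)/3}\big[\mathcal C(N)+o(1)N\big].$$

(ii) Fix $N$ and let $\varepsilon\to0$. Up to translations and subsequences, ground states satisfy $|u_k|\to U_+(\cdot-p_k)$ in $L^2$, where the $p_k$ are the centres of a packing with $\mathcal C(N)$ contacts. For $D=2$ they lie on a triangular lattice.

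(iii) Given $L,\zeta>0$, there are $\varepsilon_0,N_0$ such that, for $\varepsilon<\varepsilon_0$ and $N>N_0$, all but $\zeta N$ impurities of any ground state have the following environment. The impurity sits at a site $p_0$ of a close packing. Each site $p\in B(p_0,L)$ carries its own impurity $j$, with $\||u_j|-U_+(\cdot-p)\|_2\le\zeta$. Moreover $\||\psi|-1_{\rm void}\|_{L^2(B(p_0,L))}\le\zeta$.

We use two results on packings. Planar packings with $\mathcal C(N)$ contacts are subsets of the triangular packing [5]. A packing in which every ball touches $q$ others is a close packing, where $q=6$ or $12$ is the kissing number. This is elementary for $D=2$ and is Hales's theorem for $D=3$ [11].

*Segregation of the fields.—* Consider a state with $\mathcal E\le2e_0N$. Replacing $u_k$ by $|u_k|$ and $\psi$ by $\min(|\psi|,1)$ does not raise the energy. Then set
$$\tilde\psi=\frac{(\psi-\varepsilon^2)_+}{1-\varepsilon^2},\quad\tilde u_k=(u_k-\varepsilon^2)_+,\quad\Omega_k=\{\tilde u_k>0\},\quad\mu_k=M-\int\tilde u_k^2.$$
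Let $O_k$ be the part of $\Omega_k$ where $\tilde\psi$ or another $\tilde u_j$ is positive. By (2), $\sum|O_k|\le2\varepsilon^2\mathcal E$. Since $|\{\tilde\psi=0\}|\le2\mathcal E$, also $\sum|\Omega_k|\le CN$.

The lost mass satisfies $\sum\mu_k\le\int\rho+2\varepsilon^2\sum\int_{\Omega_k}u_k$, where $\rho=\sum u_k^21_{u_k\le\varepsilon^2}$. On $\{\tilde\psi>0\}$ the $\Lambda$ term gives $\int\rho\le\varepsilon^6\mathcal E$. On $\{\tilde\psi=0\}$ use $\rho\le\varepsilon^4+(2\sum_{j<k}u_j^2u_k^2)^{1/2}$ and the $\Gamma$ term. Cauchy–Schwarz then yields $\sum\mu_k\le C\varepsilon^2N$.

The Faber–Krahn inequality, minimized over the radius, gives $\int|\nabla\tilde u_k|^2+|\Omega_k|\ge e_0(1-\mu_k/M)$. Hence
$$\delta_k:=\int|\nabla\tilde u_k|^2+|\Omega_k|-e_0+(1+4e_0/M)\mu_k+|O_k|\ \ge\ \mu_k+|O_k|.$$
Put $\mathcal T=\{\tilde\psi>0\}\cup(\bigcup\Omega_k)^c$ and $S=\int_{\mathcal T}\mathcal W(\tilde\psi)$. We have $\mathcal W(\tilde\psi)\le(1+C\varepsilon^2)\mathcal W(\psi)$, and $\mathcal W(\tilde\psi)=1$ a.e. on the disjoint sets $\Omega_k\setminus O_k$. Therefore
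$$\mathcal E\ge Ne_0+\sum_k\delta_k+S-C\varepsilon^2N.\tag{3}$$

*A single impurity.—* Let $u\ge0$ have mass $M$. Put $\Omega=\{u>0\}$ and $\mathcal D=\int|\nabla u|^2+|\Omega|-e_0$. The *centre* of $u$ is a point $x$ minimizing $\|u-U_+(\cdot-x)\|_2$. Take it as the origin, and write
$$v=u-U,\qquad w=u-U_+,\qquad h=1-|\nabla U|^2.$$
Expanding $|\nabla u|^2$ on $\Omega$ and using $\int\nabla u\cdot\nabla U=\kappa^2\int uU_+$ gives
$$\mathcal D=\int_\Omega|\nabla v|^2-\kappa^2\int w^2+\int(1_\Omega-1_B)h.\tag{4}$$
Near $r=1$ we have $h=2(D-1)(r-1)+O((r-1)^2)$, and $h$ increases for $r>1$.

The next lemma says that deformations near the surface are paid for with the sharp constant.

**Lemma 1.** Given $\eta>0$ and any sufficiently small $t>0$, there is $\delta_*>0$ such that $\mathcal D\le\delta_*$ implies
$$(1-\eta)\int_{\Omega\setminus B_{1-t}}|\nabla v|^2\le\mathcal D,\qquad\int w_*^2\,d\theta+\int_{\Omega\setminus B}h+\|w\|_2^2\le C\mathcal D,$$
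where $w_*(\theta)=\sup_{|r-1|\le t}|w(r\theta)|$.

*Proof.* Here $C$ is independent of $t$, and $o(1)$ refers to $\delta_*\to0$ at fixed $t$. By [12], near equality in the Faber–Krahn inequality forces $\Omega$ to be close in measure to a ball, so $|\Omega\triangle B|=o(1)$. Limits of $u$ then lie in $H_0^1(B)$ and minimize the Rayleigh quotient, so $\|w\|_{H^1}=o(1)$.

Put $B'=B_{1-t}$, $f(\theta)=w((1-t)\theta)$ and
$$G=\|w\|_{H^1(B')}^2,\quad I=\int_{\Omega\setminus B'}|\nabla v|^2,\quad J=\int_{(\Omega\triangle B)\setminus B'}|h|,\quad\Sigma=G+I+J.$$

*Outside the core.* On a ray, within $|r-1|<t$, let $l_+$ and $l_-$ be the lengths of $\Omega\setminus B$ and $B\setminus\Omega$, and let $\iota=\int1_\Omega|\partial_rv|^2dr$. The ray contributes at least $(D-1)(1-Ct)(l_+^2+l_-^2)$ to $J$. If $u$ vanishes at some $r_1\in[1,1+t]$, then
$$f=\int_{1-t}^{r_1}\big[(1_\Omega-1_B)|U'|-1_\Omega\partial_rv\big]dr.$$
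Otherwise $l_+=t$. In both cases $\min(|f|,t)\le(1+Ct)\max l_\pm+\sqrt{2t\iota}$. The trace embedding into $L^4$ gives $\int_{|f|>t}f^2\le t^{-2}\int f^4=o(1)G$. Thus
$$(D-1)\int f^2\le J+(C\sqrt t+o(1))\Sigma.\tag{5}$$

Integrating $\partial_ru$ in the same way gives $w_*\le|f|+2l_-+2\sqrt{2t\iota}$, so $\int w_*^2\le C\Sigma$.

Let $\xi$ be a cutoff rising from 0 at $r=1+t/2$ to 1 at $r=1+t$. The function $\xi u$ vanishes outside a set of measure $o(1)$, and on that set $|\nabla u|^2\le2|\nabla v|^2+Ch/t$. Faber–Krahn gives $\int\xi^2u^2=o(1)\Sigma$. Altogether,
$$\int_{\mathbb R^D\setminus B'}w^2\le(Ct+o(1))\Sigma.$$

*The core.* On $B'\setminus\Omega$ we have $|w|\ge t$, so $|B'\setminus\Omega|\le t^{-4}\int_{B'}w^4=o(1)G$.

The form $Q(\varphi)=\int_B(|\nabla\varphi|^2-\kappa^2\varphi^2)+(D-1)\int_{\partial B}\varphi^2$ is coercive on $H^1$ functions orthogonal to $U$ and the $\partial_iU$. Indeed, the $\partial_iU$ are its zero modes and have no radial node. This settles all nonzero angular momenta. A radial $\varphi\perp U$ can be written $cZ+\varphi_1$, with $Z=x\cdot\nabla U+DU/2$ and $\varphi_1\in H_0^1$ orthogonal to $U$. Since $(-\Delta-\kappa^2)Z=2\kappa^2U$, we get $Q(\varphi)=c^2D\omega(1+D/2)+Q(\varphi_1)>0$ unless $\varphi=0$.

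The choice of centre gives $\int_Bw\,\partial_iU=0$, and the mass gives $\int wU_+=-\frac12\|w\|_2^2$. Applying coercivity to $w((1-t)\,\cdot)$ and inserting the result in (4), we obtain
$$\mathcal D\ge c_1G-(D-1)\int f^2+I+J-(Ct+o(1))\Sigma,$$
with $c_1>0$ absolute. Now take a fixed convex combination of (5) and the trace bound $\int f^2\le CG$. This gives
$$\mathcal D\ge I+c(G+J)-(C\sqrt t+o(1))\Sigma.$$
Choose $t$ small, and then $\delta_*$. ∎

*Condensate-mediated attraction.—* Two bubbles can remove part of their condensate interface by flattening against each other. On the scale $a$ this becomes a problem in the half-space $\{(y,z):y\in\mathbb R^{D-1},z>0\}$.

Call $V$ *admissible* if $\nabla V\in L^2$ and $V(y,0)\le|y|^2/2$. Let $A(V)$ be the set where equality holds. Call $V$ *simple* if it is also Lipschitz and constant outside a compact set.

**Lemma 2.** For admissible $V$ and $0\le\eta\le\frac12$,
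$$\sigma|A(V)|\le(1-\eta)\int|\nabla V|^2+(1+2\eta)b_D.$$
The supremum of $\sigma|A(V)|-\int|\nabla V|^2$ over simple $V$ is $b_D$.

*Proof.* We first approximate $V$ by simple functions, with arbitrarily small increase of energy and loss of any given bounded part of the contact set.

Truncate $V$ to make it bounded. Replace it by $\min(V,P)$, where $P=|y|^2/2+Kz$. The trace is unchanged. The added energy vanishes as $K\to\infty$, by Hardy's inequality for $(V-|y|^2/2)_+$ and dominated convergence. Next, cut off to the mean value on a large half-annulus and mollify. This gives uniformly bounded $V_i$, constant at infinity, with $V_i\to V$ in $H^1_{\rm loc}$ and $\nabla V_i\to\nabla V$ in $L^2$. The functions $\min(V_i+\beta,P)$, with $i\to\infty$ and then $\beta\downarrow0$, are the required approximants.

Let $V$ be simple, with value $c_0$ at infinity. On a large cylinder of radius $R$, apply Steiner symmetrization in $y$ to $V-c_0+(R^2-|y|^2)/2$. The Dirichlet integral of this function is
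$$\text{const}+\int|\nabla V|^2+2(D-1)\int(V-c_0).$$
Symmetrization does not increase it and preserves the last term. We may therefore assume that $A(V)$ is a centred ball, of radius $c$.

Let $V_c$ be the bounded harmonic function with boundary flux
$$-\partial_zV_c=\alpha_D\frac{|y|^2-(D-1)c^2/D}{\sqrt{c^2-|y|^2}}\,1_{|y|<c},\qquad\alpha_2=1,\quad\alpha_3=\frac4\pi.$$
This is the classical combination of the Hertz and flat-punch solutions with zero net load [10]. With a suitable additive constant, $V_c=|y|^2/2$ on the ball, and $V_c$ is admissible by the maximum principle.

Green's formula gives $\int\nabla V\cdot\nabla V_c=\int|\nabla V_c|^2$, and this equals $\pi c^4/16$ for $D=2$ and $16c^5/45$ for $D=3$. Hence $\int|\nabla V|^2\ge\int|\nabla V_c|^2$. Maximizing $\sigma|A|-(1-\eta)\int|\nabla V_c|^2$ over $c$ gives $(1-\eta)^{-(D-1)/3}b_D\le(1+2\eta)b_D$. Approximating the optimal $V_c$ proves the last claim. ∎

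**Lemma 3.** Consider a sequence of functions $V\in H^1(\{|y|<R\}\times(0,R))$, numbers $K\ge1+\int|\nabla V|^2$, and sets $A,X\subset\{|y|<R\}$, with $R\to\infty$ and $|X|=o(K)$. Suppose that, for some $\beta\to0$,
$$V(y,0)\le|y|^2/2+\beta\ \text{ off }X,\qquad V(y,0)\ge|y|^2/2-\beta\ \text{ on }A\setminus X.$$
Then, for fixed $\eta\le\frac12$,
$$\sigma|A|\le(1-\eta)\int|\nabla V|^2+(1+2\eta)b_D+o(K).$$

*Proof.* Let $1\le s\le R$. If $X$ fills half of $\{|y|<s/2\}$, then $|A\cap\{|y|<s\}|\le C|X|$. Otherwise $V\le s^2/8+\beta$ on a fixed fraction of $\{|y|<s\}$. The Poincaré and trace inequalities then give
$$\int_{|y|<s}(V-s^2/8-\beta)_+^2\le CsK.$$
So the part of $A\setminus X$ in $3s/4<|y|<s$ has measure at most $CK/s^3$. Sum over $s=(3/4)^iR$, stopping when the first alternative occurs. For every $s_0\ge1$ this gives
$$|A\cap\{|y|>s_0\}|\le C|X|+CK/s_0^3.$$

If $K\to\infty$, then $|A|=o(K)$. If $K$ is bounded and $|A|$ stays away from zero, then $V$ is bounded on a bounded set of measure bounded below. Hence $V$ is bounded in $H^1_{\rm loc}$. A weak limit $V_\infty$ is admissible, and local $L^2$ convergence of the traces gives $\limsup|A|\le|A(V_\infty)|$. Lemma 2 and lower semicontinuity finish the proof. ∎

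**Lemma 4.** Suppose a packing $\{p_k\}$ of $N$ unit balls has $\mathcal N$ contacts, and all its other distances exceed $2+\varrho$. Then
$$E_N\le Ne_1-2b_D\mathcal Na^{D+2}+o(a^{D+2})N,$$
where the error depends only on $\varrho>0$.

*Proof.* Take a nearly optimal simple $V$, equal to $c_0$ outside $\{|y|,z<R\}$, with $R^2>2|c_0|$. Put $x_k=(1-c_0a^2)p_k$ and $U_k=U(\cdot-x_k)$.

At each contact use coordinates centred at the midpoint, with $x_k$ on the positive $z$ axis. Add to $U_k$ the function
$$a^2(V-c_0)(y/a,|z|/a)-\xi(y/a,z/a)\big[U_k(y,0)-c_0a^2+|y|^2/2\big],$$
where $\xi$ is a cutoff equal to 1 for $|y|,|z|\le R$. The bracket is $O(a^4)$, with gradient $O(a^3)$. Call the resulting function $f_k$.

On the plane $z=0$ we have $f_k\le0$, with equality on $aA(V)$. Also $\partial_zf_k>0$ near the contact. So the sets $\Omega_k=\{f_k>0\}$ are disjoint. Let $u_k$ be $(f_k)_+$, normalized. The normalization changes the energy by $O(a^{D+3})$. By (4), each contact adds at most $a^{D+2}\int|\nabla V|^2+O(a^{D+3})$ to $\mathcal D(u_k)$.

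Set
$$\psi_k=\min\Big\{1,\frac{\tanh((-f_k)_+/\varepsilon)}{\tanh(a/\varepsilon)}\Big\},\qquad\psi=\min_k\psi_k.$$
In the interface, $|\nabla f_k|$ and $-\partial_rf_k$ equal $1+O(a)$ within $O(a)$ of a contact, and $1+O(|f_k|)$ elsewhere. Integration along rays gives
$$\int\mathcal W(\psi_k)\le|\Omega_k|+\sigma\varepsilon D\omega+O(\varepsilon^2+\varepsilon a^D).$$
At any point at most two $\psi_k$ differ from 1, and two do so only for a touching pair. Hence
$$\mathcal W(\psi)=\sum_k\mathcal W(\psi_k)-\sum_{\rm contacts}\mathcal W(\max(\psi_j,\psi_k)).$$
On each line $y=\text{const}\in aA(V)$, the maximum goes from 1 to 0 and back. By $\mathcal W(\psi)\ge2\varepsilon|\psi'|(1-\psi^2)$ [13], that line carries at least $2\sigma\varepsilon$.

Each contact therefore gains $2a^{D+2}(\sigma|A(V)|-\int|\nabla V|^2)$, up to the stated errors. The $\Lambda$ and $\Gamma$ terms vanish, and the $\Gamma_0$ term is $O(\varepsilon^2N)$. ∎

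*N impurities: crystallization.—* We now prove the matching lower bound. Fix $\eta\in(0,\frac1{10})$ and $t,\delta_*$ from Lemma 1.

Call impurity $k$ *round* if $\delta_k\le\delta_*$. The normalized $\tilde u_k$ then has $\mathcal D\le\delta_k$. Denote it again by $u_k$, its centre by $x_k$, and its deviations by $v_k,w_k$. Write $\psi$ for $\tilde\psi$.

For small $\delta_*$, round centres are at least $2-t$ apart, because $|\Omega_k\triangle B(x_k,1)|$ and $|O_k|$ are small. For an impurity that is not round, $1+|\Omega_k|\le C\delta_k$. Constants may now depend on $\eta$.

Set $\tau=a^{4/3}$ and $\ell=a^{17/8}$. These satisfy
$$\tau^2\ll\ell\ll a^2\ll\tau\ll a,\qquad\tau^{-2}+\tau\ell^{-2}+\ell^{-1}=o(1/\varepsilon).\tag{6}$$
A *bond* is a pair of round impurities with $\big||x_j-x_k|-2\big|\le\tau$. Let $\mathcal N$ count the bonds. Let $S'$ be the part of $S$ outside the balls $B(x_k,1+\tau)$, $k$ round.

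**Proposition 5.** Uniformly in $N$ and in states with $\mathcal E\le2e_0N$,
$$\mathcal E\ge Ne_1-2(1+6\eta)b_D\mathcal Na^{D+2}+\eta\sum_k\delta_k+S'-o(a^{D+2})N.\tag{7}$$

*Proof.* We try to collect the surface energy $\sigma\varepsilon$ from every direction around every impurity. A loss is *negligible* if it is $o(1)(a^{D+2}N+\sum\delta_k)$. Omitting the impurities that are not round is negligible.

*A line estimate.* Suppose that on an interval $\psi$ vanishes at $p\in\{1,2\}$ endpoints, and that $\mathcal T$ has length at least $\ell$ there. Put $g=1-\psi^2$ and $g_0=\min g$. On $\mathcal T$,
$$\mathcal W\ge g_0^2+2\varepsilon|\psi'|\sqrt{g^2-g_0^2}\ge g_0^2+2\varepsilon|\psi'|\big(g-g_0^{3/2}g^{-1/2}\big).$$
Since $\psi$ sweeps $[0,\max\psi]$ at least $p$ times, and is zero off $\mathcal T$,
$$\int_{\mathcal T}\mathcal W\ge p\sigma\varepsilon+g_0^2\ell-C\varepsilon g_0^{3/2}\ge p\sigma\varepsilon-C\varepsilon(\varepsilon/\ell)^3.\tag{8}$$
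The error is $o(a^5)$.

No three of the balls $B(x_k,1+\tau)$ meet. Call a direction $\theta$ *free* for $k$ if $x_k+(1+\tau)\theta$ lies in the Voronoi cell of $x_k$ among the round centres. Every other direction belongs to a small cap facing one neighbour. All segments used below lie in the respective Voronoi cells, so nothing is counted twice.

*Free directions.* Use the segment $1-2\tau<r<1+\tau$. It stays at distance at least $1+\tau$ from the other round centres. Discard it if any of the following holds:

- $w_{k*}>\tau/4$;
- $\int1_{\Omega_k}|\partial_rv_k|^2dr>\ell^2/\tau$;
- $O_k$ occupies more than $\ell$ of it;
- the other $\Omega_i$ occupy more than $\tau/4$ of it.

By Lemma 1, those other sets have total volume at most $C\sum\delta_i/\tau$ on the free segments, since $h\ge c\tau$ for $r\ge1+\tau$. Chebyshev's inequality and (6) show that all four losses are negligible.

On a remaining segment, integrating $\partial_ru_k$ shows that $\Omega_k$ occupies at most $9\tau/4+O(\ell)$. So at least $\ell$ lies outside every $\Omega_i$. Also $u_k>0$ for $r<1-w_{k*}$, so $\psi$ vanishes at some radius in $[1-w_{k*}-2\ell,\,1-w_{k*}]$. Apply (8) from that radius outward. The Jacobian is at least $1-C(w_{k*}+\ell)$. The resulting loss is at most
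$$C\varepsilon(\sqrt{\delta_k}+\ell)\le\sqrt a\,\delta_k+o(a^5)$$
per impurity, which is negligible.

*Overlapping pairs.* Suppose $|x_j-x_k|=2-s$ with $s>\tau$. The points at depth at least $s/4$ in both unit balls fill a volume at least $cs^{(D+1)/2}$. Each such point lies in $O_k$, or has $|w_j|\ge s/4$ or $|w_k|\ge s/4$. Lemma 1 gives $s^{(D+1)/2}\le C(\delta_j+\delta_k)/s$. The two caps thus have measure at most $Cs^{(D-1)/2}\le C(\delta_j+\delta_k)/\tau^2$, and we discard them.

*Remaining caps.* Let $d=|x_j-x_k|\in[2-\tau,2+2\tau)$. Let $y$ range over the disc cut from the bisecting plane by $B(x_k,1+\tau)$, measured from the midpoint. Follow the broken line $x_j\to y\to x_k$ between the spheres of radius $1-2\tau$ about the two centres. Its length is $d-2+4\tau+|y|^2+O(\tau^2)$. The Jacobians, both for volume and for directions, are $1+O(\tau)$. They cause a negligible error $O(\varepsilon\tau^{(D+1)/2})$ per pair.

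Let $X$ be the set of $y$ for which one of the following holds:

- $w_{j*}$ or $w_{k*}$ exceeds $\tau/4$ in the direction of $y$;
- the line integral of $1_{\Omega_j}|\nabla v_j|^2+1_{\Omega_k}|\nabla v_k|^2$ exceeds $\ell^2/\tau$;
- $O_j\cup O_k$ occupies more than $\ell$ of the line.

Then $\varepsilon|X|=o(1)(\delta_j+\delta_k)$.

Off $X$, there is a point within $2\ell$ of each end where $\psi$ and the opposite impurity both vanish. Along the line, $U(\cdot-x_k)$ has slope $-1+O(\tau)$ away from $x_k$. Integrating the derivative of $u_k$ shows that $\Omega_k$ occupies a length $2\tau+\bar w_k(y)+O(\ell)$, where $\bar w_k$ is the value of $w_k$ at its own end. The same holds for $j$. The length not covered by $\Omega_j\cup\Omega_k$ is therefore
$$0\le\text{gap}(y)=d-2+|y|^2-\bar w_j-\bar w_k+O(\ell).\tag{9}$$

Let $A$ be the set of $y\notin X$ with gap less than $2\ell$. Discard also the lines on which other impurities occupy more than $\ell$. The lines stay at distance at least $3/2$ from other round centres, so those discarded here have total measure at most $C\sum\delta_i/\ell$, a negligible loss. On every remaining line outside $A\cup X$, (8) applies with $p=2$. Only the loss $2\sigma\varepsilon|A|$ remains.

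If $d>2+\tau$, then $A$ is empty by (9). For a bond, the disc has radius $R\asymp\sqrt\tau\gg a$. For $0<z<R$ define
$$\Phi(y,z)=\tfrac12(\hat w_j+\hat w_k-d+2),$$
where $\hat w_k$ is the value of $w_k$ at radius $1-2\tau-z$ in the direction of $y$, truncated to $[-\tau,\tau]$. At these radii $U\ge2\tau$, so the truncation makes $\hat w_k$ constant wherever $u_k=0$. Consequently
$$\int|\nabla\Phi|^2\le(\tfrac12+o(1))(I_{jk}+I_{kj}),$$
where $I_{kj}$ is the integral of $1_{\Omega_k}|\nabla v_k|^2$ within $C\sqrt\tau$ of the midpoint.

By (9), Lemma 3 applies to $V=a^{-2}\Phi(a\,\cdot)$, with $\beta=O(\ell/a^2)$ and $K=1+C(\delta_j+\delta_k)/a^{D+2}$. It applies along any sequence of bonds with $\varepsilon\to0$, so its error is uniform. Using $3\eta$ in place of $\eta$,
$$2\sigma\varepsilon|A|\le(1-3\eta)(I_{jk}+I_{kj})+2(1+6\eta)b_Da^{D+2}+o(1)(a^{D+2}+\delta_j+\delta_k).$$
For different $j$ the regions defining $I_{kj}$ are disjoint. Lemma 1 thus gives $(1-3\eta)\sum_jI_{kj}\le(1-2\eta)\delta_k$. Summing over all directions and inserting the result in (3) proves (7). ∎

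*Proof of Theorem 1.* It suffices to treat sequences with $\varepsilon\to0$ along which $N$ is constant or tends to infinity.

In the first case apply Lemma 4 to an optimal packing. In the second apply it to a piece of the triangular or face-centred cubic packing with $qN/2-o(N)$ contacts, and note that $\mathcal C(N)\le qN/2$. This proves the upper bound in (i).

For small $t$, compactness shows that each impurity has at most $q$ bonds. Comparing with (7), ground states satisfy
$$\sum_k\delta_k+S'\le Ca^{D+2}N.\tag{10}$$
Call $k$ *regular* if $\delta_k\le\varepsilon$. By (10), all but $O(a^{D-1})N$ impurities are regular. Regular centres are at least $2-o(1)$ apart, and $\||u_k|-U_+(\cdot-x_k)\|_2=o(1)$ for the original fields. Since $\eta$ is arbitrary, (7) shows that there are at least $\mathcal C(N)-o(1)N$ bonds between regular impurities.

If $N$ is constant, every impurity is eventually regular. Each component of the bond graph converges, after translation, to a packing in which bonds become contacts. Hence $\mathcal N\le\mathcal C(N)$, and equality holds. The graph is connected, since otherwise sliding the limiting components together would create an extra contact. This gives (ii), and (7) gives (i).

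If $N\to\infty$, then $\mathcal N\le qN/2$ gives (i). All but $o(N)$ impurities have $q$ bonds to regular impurities. Degrees are bounded, so for all but $o(N)$ impurities this holds throughout a graph neighbourhood of diverging radius. Any limit of such neighbourhoods is a packing in which each ball touches $q$ others, hence a close packing. This gives the statement about impurities in (iii).

It remains to locate the condensate. It vanishes, after truncation, on all but $o(1)$ of each regular ball. A close packing leaves no room for another round centre. Let $\mathcal V_\varrho$ be the set of points at distance more than $1+\varrho$ from all round centres. Lemma 1 and (10) give
$$\int_{\mathcal V_\varrho}\mathcal W(\tilde\psi)\le S'+C_\varrho\sum_k\delta_k\le C_\varrho\,\varepsilon a^{D-1}N.\tag{11}$$
Windows of fixed size about regular centres have bounded overlap. So in all but $o(N)$ of them the integral in (11) is $o(\varepsilon)$. Finally, the original field satisfies $\int(|\psi|-1)_+^2\le\varepsilon^2N$, because truncating $|\psi|$ at 1 cannot lower the energy below $E_N$. Letting $\varrho\to0$ proves (iii). ∎

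*Nonclassical rotational inertia.—* Following Leggett [14], we measure the superfluid response by the cost of a phase twist at fixed density. For a cube $\mathcal K$ of side $L$ with an edge along the unit vector $\nu$, put
$$\rho_s=\inf_\phi\frac1{|\mathcal K|}\int_{\mathcal K}|\psi|^2|\nabla\phi|^2,$$
where $\phi=\nu\cdot x$ on the two faces normal to $\nu$. The uniform condensate has $\rho_s=1$.

**Theorem 2.** Take ground states with $\varepsilon\to0$ and $N\to\infty$, and then let $L\to\infty$. For cubes centred at all but a vanishing fraction of the impurities, the following holds. If $D=2$, then $\rho_s\to0$. If $D=3$ and $\nu$ lies along a row of touching balls in a layer, then
$$\liminf\rho_s\ge1-\frac{\pi/6+\sqrt3/2}{\sqrt2}>0.017.$$

*Proof.* For $D=3$, project the packing along $\nu$. For every stacking, the rows become unit discs at the vertices of a tiling by triangles with sides $\sqrt3,\sqrt3,2$ and area $\sqrt2$. In each triangle the discs cover sectors of total area $\pi/2$, with overlaps of total area $\pi/3-\sqrt3/2$. The uncovered fraction is the stated constant.

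Consider the lines through the uncovered part that clear the balls by $2\varrho$. If $\tilde\psi<1-\zeta$ somewhere on such a line, it either rises to $1-\zeta/2$ or stays below that value. Either way the line carries energy at least $c\zeta^2\varepsilon$. By (11), these lines have measure $o(1)$ in almost every cube. Each of the others contributes at least $(1-\zeta)^2L$ to the twist energy. Let $\varrho,\zeta\to0$.

For $D=2$, Theorem 1(iii) lets us replace $|\psi|^2$ by $1_{\rm void}$ for any fixed Lipschitz $\phi$. Take $\phi$ constant on each interstice, and interpolate over a length $\varrho$ at each contact. The gap there has width $O(\varrho^2)$, so the interpolation costs $O(\varrho)$. Matching the boundary values costs $O(L)$. Letting $\varrho\to0$ gives $\limsup\rho_s\le C/L$. ∎

The condensate fills a fraction $1-\pi/\sqrt{18}\approx0.26$ of the three-dimensional crystal. Its superfluid fraction along the rows therefore exceeds 6%.

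*Discussion.—* In the original units each bubble has radius $R_b=(n/mM)^{1/(D+2)}$, the lattice spacing is asymptotically $2R_b$, and each bond is worth $b_DR_b^{2(D-1)/3}$ to leading order. The system thus sets its own lattice constant. The binding comes from adhesion at flattened contacts, and is not described by the Yukawa tail of [1]. In the regime (2) the condensate is not expelled from the crystal, however large $\lambda$ is. It fills the interstices, which remain connected only in three dimensions.

The results concern the mean-field energy (1) at strong coupling. The exponents in (2) are not optimized, and the couplings of order one simulated in [1] are not covered. Theorem 1(iii) gives order on every fixed length scale, but allows a vanishing fraction of defects, including grain boundaries. It does not choose between cubic and hexagonal stacking, whose energies agree to the order computed here.
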